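\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
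\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[Sharp particle approximation of the stochastic McKean--Vlasov equation]{Sharp weighted particle approximation of the stochastic McKean--Vlasov equation, from trace class to space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeli, Crisan, Kolodziejczyk and Ottobre introduced a system of weighted particles which approximates the McKean--Vlasov equation on the circle perturbed by additive trace class noise. Their theorem is qualitative and involves five successive limits. We study the same system on the $d$-dimensional torus, without cutting off the weights or smoothing the noise in time, and we determine the order of its error. With $N$ particles, mollification parameter $\e$ and noise of trace $\Lambda$, the error is at most of order $\sqrt{(1+\Lambda)/N}+\e+(N\e^{d/2})^{-1}$. Under mild non-degeneracy conditions a matching lower bound holds. This gives necessary and sufficient conditions for convergence in a single limit. For trace class noise the rate $N^{-1/2}$ is reached when $d\le2$, and in every dimension after an extrapolation of the weights. We also prove that the equation driven by space-time white noise is globally well posed in every dimension, which had been left open for $d=1$. The approximation result extends to this case.

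\smallskip
{\bf Keywords.} Stochastic McKean--Vlasov equation, weighted interacting particle systems, rate of convergence, space-time white noise.

\smallskip
{\bf AMS Subject Classification.} 60H15, 65C35, 35R60, 60K35.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the stochastic McKean--Vlasov equation
\begin{equation}\label{spde}
\pa_tv_t=\Delta v_t+\nabla\cdot\big(B[v_t]\,v_t\big)+\pa_tW_t,\qquad B[v]:=\nabla V+\nabla F*v,
\end{equation}
on the torus $\T^d=(\R/2\pi\Z)^d$. The potentials $V$ and $F$ are smooth, and
\[
W_t(x)=\sum_{z\in\Z^d}\lambda_ze_z(x)\,w^z_t,
\]
where $\{e_z\}$ is the real Fourier basis, the $w^z$ are independent Brownian motions and $\{\lambda_z\}$ is a bounded non-negative sequence. The noise is \emph{trace class} if $\sum\lambda_z^2<\infty$, and $\pa_tW$ is \emph{space-time white noise} if $\lambda_z\equiv1$. For $d=1$ and trace class noise, the equation was first studied in \cite{ABKO}.

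Without noise, \eqref{spde} is the classical mean field limit of interacting diffusions. Additive noise destroys both positivity and conservation of mass, so an approximation by particles needs signed weights which change in time. Angeli, Crisan, Kolodziejczyk and Ottobre \cite{ACKO} proposed the system
\begin{align}
dX^i_t&=-B[v^N_t](X^i_t)\,dt+\sqrt2\,d\beta^i_t,\label{X}\\
dA^i_t&=\frac{\sum_{|z|\le m}\lambda_ze_z(X^i_t)\,dw^z_t}{(\Phi_\e*\zeta^N_t)(X^i_t)},\qquad i=1,\dots,N,\label{A}
\end{align}
where
\[
\zeta^N_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad v^N_t:=\frac1N\sum_{i=1}^NA^i_t\,\delta_{X^i_t}.
\]
The $\beta^i$ are independent Brownian motions in $\R^d$, independent of $W$, and $\Phi_\e$ is a mollifier of width $\sqrt\e$. The number $m$ truncates the noise; for trace class noise one may take $m=\infty$.

The main theorem of \cite{ACKO} (Theorem 2.6 there) is for $d=1$ and assumes that $\sum|z|^{4\gamma}\lambda_z^2<\infty$ for some $\gamma\in(0,1/2)$. It concerns a modified system, in which the weights entering the drift are cut off at a level $M$ and the $w^z$ are replaced by piecewise smooth approximations indexed by $\kappa$. The conclusion is that, for smooth $f$,
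\[
\lim_{m\to\infty}\lim_{\kappa\to\infty}\lim_{M\to\infty}\lim_{\e\downarrow0}\lim_{N\to\infty}\ \sup_{t\le T}|\la v^N_t-v_t,f\ra|=0\quad\text{a.s.}
\]
No rate is given. The authors ask whether the limits can be taken together, and they expect the limits in $N,\e,M,\kappa$ to commute \cite[Note 2.13]{ACKO}. They also point out that well-posedness of \eqref{spde} with space-time white noise is open. We know of no later work on these questions, and we answer all three here.

\subsection{Informal statement of main result}
Let $\Lambda_m:=1+\sum_{|z|\le m}\lambda_z^2$ and
\begin{equation}\label{delta}
\delta=\delta(N,\e,m):=\sqrt{\frac{\Lambda_m}{N}}+\e+\frac1{N\e^{d/2}}.
\end{equation}

\begin{thm}[Informal statement]
In every dimension, equation \eqref{spde} has a unique global solution, also for space-time white noise. Let $v^m$ be the solution driven by the modes $|z|\le m$ of the noise. Then, for $s>d/2$,
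\[
\E\Big[1\wedge\sup_{t\le T}|v^N_t-v^m_t|_{H^{-s}}\Big]\asymp1\wedge\delta,
\]
with constants independent of $N$, $\e$ and $m$.
\end{thm}

The hypotheses are given in Section \ref{sec:main}. In the setting of \cite{ACKO}, that is for $d=1$ and trace class noise, the system with $m=\infty$ converges exactly when $\e\to0$ and $N^2\e\to\infty$. Its error is of order $N^{-1/2}$ when $N^{-1}\le\e\le N^{-1/2}$.

\subsection{Heuristics}
By It\^o's formula, for smooth $f$,
\begin{equation}\label{ito}
d\la v^N_t,f\ra=\la v^N_t,\Delta f-B[v^N_t]\cdot\nabla f\ra\,dt+\frac{\sqrt2}N\sum_iA^i_t\nabla f(X^i_t)\cdot d\beta^i_t+\sum_{|z|\le m}\lambda_z\la\nu_t,fe_z\ra\,dw^z_t,
\end{equation}
where
\begin{equation}\label{nu}
\nu_t:=\frac1N\sum_{i=1}^N\frac{\delta_{X^i_t}}{\rho_t(X^i_t)},\qquad\rho_t:=\Phi_\e*\zeta^N_t.
\end{equation}
So $v^N$ solves the equation of $v^m$ up to two errors. The first is the martingale driven by the $\beta^i$. The weights have size $\sqrt{\Lambda_m}$, so this martingale has size $\sqrt{\Lambda_m/N}$. The second comes from the difference between $\nu_t$ and Lebesgue measure. Here the bias of the mollifier contributes $\e$. The pointwise fluctuations of $\rho_t$ have size $(N\e^{d/2})^{-1/2}$, but after integration against a test function their linear contribution is only of order $N^{-1/2}$. Their square remains, and this is the last term of \eqref{delta}.

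\begin{note}[Earlier work]
The system \eqref{X}--\eqref{A} is due to \cite{ACKO}, which builds on the weighted particle representations of \cite{KX99,CJK}. For weighted systems with fixed Lipschitz coefficients, fluctuations of order $N^{-1/2}$ were studied by Kurtz and Xiong \cite{KX04}. Here the Lipschitz constants blow up as $\e\downarrow0$, as they do for the moderately interacting particles of Oelschl\"ager \cite{Oel}.

For independent samples, Delyon and Portier \cite{DP} studied integration against measures of the form \eqref{nu} and found the terms corresponding to $\e$ and $(N\e^{d/2})^{-1}$. The expansion \eqref{expansion} below is the one they use. In our setting the points are dependent, the estimate must be summable over the frequencies of the noise, and we cover the whole range of $\e$.

In the proof of well-posedness, the entropy inequality turns one exponential moment into a bound valid for all drifts at once. This device is familiar from PAC-Bayesian statistics \cite{Cat}.
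\end{note}

\section{Main results and strategy of proof}\label{sec:main}

\begin{assumption}[Standing assumption]
The functions $V,F$ belong to $C^\infty(\T^d)$, the sequence $\{\lambda_z\}$ is bounded, and $T>0$ and $s>d/2$ are fixed.
\end{assumption}

We write $|\cdot|_\alpha$ for the norm of $H^\alpha=H^\alpha(\T^d)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $m\in\N\cup\{\infty\}$, let $W^m$ be the part of $W$ with $|z|\le m$, and let $Z^m_t:=\int_0^te^{(t-r)\Delta}dW^m_r$. A \emph{mild solution} driven by $W^m$ is an adapted process with paths in $C([0,T];H^{-s})$ such that
\begin{equation}\label{mild}
v^m_t=e^{t\Delta}v_0+\int_0^te^{(t-r)\Delta}\nabla\cdot\big(B[v^m_r]v^m_r\big)\,dr+Z^m_t.
\end{equation}
We write $v=v^\infty$.

\begin{thm}[Well-posedness]\label{thm:wp}
Let $d\ge1$ and let $v_0$ be a finite signed measure. For every $m\in\N\cup\{\infty\}$, equation \eqref{mild} has a unique solution. There are $c,C,C_p>0$, independent of $m$, such that
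\[
\E\exp\Big(c\sup_{t\le T}|v^m_t|_{-s}^2\Big)\le C,\qquad\Big\|\sup_{t\le T}|v^m_t-v_t|_{-s}\Big\|_p\le C_p\,m^{d/2-s}\quad(p<\infty).
\]
If $v_0\in H^\alpha$ with $\alpha<1-d/2$, then $v\in C([0,T];H^\alpha)$ a.s. In particular, for $d=1$ the equation with space-time white noise is globally well posed in $L^2(\T)$.
\end{thm}

For the particle system we need further hypotheses. Throughout, $\e\in(0,1]$ and
\[
h:=\sqrt\e,\qquad\theta:=Nh^d.
\]

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(a)] The pairs $(X^i_0,A^i_0)$ are i.i.d.\ and independent of the Brownian motions, $\E|A^1_0|^2<\infty$, and $X^1_0$ has a smooth, strictly positive density $\zeta_0$. We set $v_0:=\E[A^1_0\delta_{X^1_0}]$.
\item[(b)] $\Phi_\e$ is a smooth, even probability density. For some $c_0\in(0,1]$ and all $j\ge0$,
\[
\Phi_\e(x)\ge c_0h^{-d}\ \text{ if }|x|\le h,\qquad\int|x|^2\Phi_\e\,dx\le C\e,\qquad|\nabla^j\Phi_\e|_{L^1}\le C_jh^{-j}.
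\]
\item[(c)] Either $\sum\lambda_z^2<\infty$, or $\lambda_z$ is a non-increasing function of $|z|$.
\end{enumerate}
\end{assumption}

Condition (b) holds for the heat kernel $G_\e$ of $e^{\e\Delta}$, and for the von Mises kernel
\begin{equation}\label{vM}
\Phi_\e(x)=\prod_{j=1}^d\frac{e^{\e^{-1}\cos x_j}}{2\pi I_0(\e^{-1})}
\end{equation}
used in \cite{ACKO}. Condition (c) includes every trace class noise, and white noise.

In the particle system we always take $m$ such that $\Lambda_m<\infty$. The system then has a solution, unique in law (Lemma \ref{lem:particles}). We measure its error by
\[
\cE=\cE(N,\e,m):=\sup_{t\le T}|v^N_t-v^m_t|_{-s}.
\]
Constants may depend on $d,s,T,V,F$ and on the data in Assumption \ref{ass}, but never on $N$, $\e$ or $m$.

\begin{thm}[Upper bound]\label{thm:upper}
Under Assumption \ref{ass}, for all $N$, $\e$ and $m$,
\[
\E[1\wedge\cE]\le C\delta.
\]
Suppose also that $\e=\e_N$ and $m=m_N$, and that all the systems are defined on one probability space, with the same $W$ and with initial data taken from one i.i.d.\ sequence. Then, for every $\gamma>0$, almost surely $1\wedge\cE\le N^\gamma\delta$ for all large $N$.
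\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
Let Assumption \ref{ass} hold, with $\Phi_\e$ either the heat kernel or the von Mises kernel. Suppose that $\zeta_0$ is not constant and that $\lambda_{z_0}\lambda_{-z_0}>0$ for some $z_0\in\Z^d$. Then there is $c>0$ such that, for all $N$, $\e$ and $m\ge|z_0|$,
\[
\mP\big(\cE\ge c\,(1\wedge\delta)\big)\ge c.
\]
\end{thm}

Theorems \ref{thm:wp}, \ref{thm:upper} and \ref{thm:lower} together give the following.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{thm:lower}, let $\e_N\in(0,1]$ and $m_N\to\infty$ (or $m_N=\infty$ for trace class noise). Then $\sup_{t\le T}|v^N_t-v_t|_{-s}\to0$ in probability if and only if
\[
\e_N\to0,\qquad N\e_N^{d/2}\to\infty,\qquad\Lambda_{m_N}/N\to0.
\]
The sufficiency of these conditions needs only Assumption \ref{ass}.
\end{cor}

For trace class noise, the best rate of \eqref{X}--\eqref{A} is thus $N^{-1/2}$ if $d\le2$ and $N^{-2/(d+2)}$ if $d\ge3$. A Richardson extrapolation of the weights removes this loss. For $q\in\N$, replace \eqref{A} by
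\begin{equation}\label{Aq}
dA^i_t=\sum_{j=1}^q(-1)^{j-1}\binom qj\,\frac{\sum_{|z|\le m}\lambda_ze_z(X^i_t)\,dw^z_t}{(G_{j\e}*\zeta^N_t)(X^i_t)}.
\end{equation}

\begin{thm}\label{thm:rich}
Under Assumption \ref{ass}(a),(c), Theorem \ref{thm:upper} holds for the system \eqref{X}, \eqref{Aq} with $\delta$ replaced by $\sqrt{\Lambda_m/N}+\e^q+(N\e^{d/2})^{-1}$. In particular, if $q\ge d/2$ and $\e=N^{-1/d}$, then $\E[1\wedge\cE]\le C\sqrt{\Lambda_m/N}$.
\end{thm}

\begin{note}[Comments on the results]\leavevmode
\begin{itemize}
\item For white noise, $\Lambda_m\asymp m^d$. With $m\asymp N^{1/(2s)}$, Theorems \ref{thm:wp} and \ref{thm:rich} give the rate $N^{-1/2+d/(4s)}$ for the distance to $v$. Against smooth test functions, the exponent can therefore be taken arbitrarily close to $1/2$.
\item The limits in $N$ and $\e$ do not commute. Since $\rho_t(X^i_t)\ge\Phi_\e(0)/N\ge c_0/\theta$, we have $\|A^i_t-A^i_0\|_2\le C\theta\sqrt{\Lambda_m}$. So if $\e\downarrow0$ first, the weights freeze and $v^N$ keeps its mass, whereas $\la v_t-v_0,1\ra=(2\pi)^{d/2}\lambda_0w^0_t$. The weights of the modified system of \cite{ACKO} freeze for the same reason.
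\item Some condition on $\zeta_0$ is needed in Theorem \ref{thm:lower}. If $V=F=0$ and $\zeta_0$ is constant, the mollifier has no bias and the term $\e$ is absent.
\item We do not treat the deterministic H\"older forcing of \cite[Theorem 2.3]{ACKO}, since we use It\^o calculus in $W$. For bounded $\{\lambda_z\}$ which violate Assumption \ref{ass}(c), we obtain an upper bound (Note \ref{note:ext}), but we do not know whether it is sharp.
\end{itemize}
\end{note}

\subsection{Strategy of proof}
After the preliminaries of Section \ref{sec:prelim}, the proof has four steps.

$\bullet$ {\bf An a priori bound} (Section \ref{sec:wp}). We write the Fokker--Planck evolution with drift $b$ as an average over a driftless stochastic flow. By Girsanov's theorem, $b$ enters only through a density whose entropy is quadratic in $b$. Along the flow, the noise produces a Gaussian variable of bounded variance. This gives a bound on $v$ which is \emph{linear} in $b$, and Gronwall's lemma applies.

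$\bullet$ {\bf Particles in a prescribed drift} (Section \ref{sec:drift}). We estimate $\nu_t-dx$ and the weights for an arbitrary adapted drift of size $R$. Since the drift is arbitrary, the dependence between the particles no longer matters. A covering argument replaces the lower bounds on $\rho_t$ used in \cite{ACKO}. All constants are of the form $e^{CR}$.

$\bullet$ {\bf The upper bound} (Section \ref{sec:upper}). We stop the system when $|v^N|_{-s}$ reaches $R$ and apply a deterministic stability estimate. The Gaussian tails of Theorem \ref{thm:wp} absorb the constants $e^{CR}$.

$\bullet$ {\bf The lower bound} (Section \ref{sec:lower}). The total mass of $\nu_t$ never exceeds the volume of the torus, and for Gaussian kernels the deficit is an integral of squares. We bound it from below.

\section{Notation and preliminaries}\label{sec:prelim}

We take $e_0=(2\pi)^{-d/2}$. For each pair $\pm z\ne0$, the functions $e_z$ and $e_{-z}$ are the normalised sine and cosine of $z\cdot x$. Thus $e_z^2+e_{-z}^2=2(2\pi)^{-d}$ for every $z$. We set
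\[
\chi_k(x):=e^{\ii k\cdot x},\qquad\hat u(k):=\la u,\chi_{-k}\ra,\qquad\la k\ra:=(1+|k|^2)^{1/2},\qquad|u|_\alpha^2:=\sum_k\la k\ra^{2\alpha}|\hat u(k)|^2.
\]
For $x\in\T^d$, $|x|$ is the distance to $0$. Since $s>d/2$, the map $x\mapsto\delta_x\in H^{-s}$ is bounded and continuous.

\begin{defn}
Let $R\ge1$. A time-dependent vector field $b$ is \emph{$R$-admissible} if, for all $t$ and $l$,
\[
|\hat b_t(l)|\le R\,|l|\big(|\hat V(l)|+\la l\ra^s|\hat F(l)|\big).
\]
\end{defn}

If $|u_t|_{-s}\le R$, then $B[u_t]$ is $R$-admissible. An $R$-admissible field satisfies $|b_t|_{C^j}\le C_jR$ for all $j$. For such $b$, and for $\alpha\in\R$, $\gamma\ge0$ and $t\le T$, we have the standard estimates
\begin{equation}\label{std}
|e^{t\Delta}\nabla\cdot g|_{\alpha+\gamma}\le Ct^{-\frac{1+\gamma}2}|g|_\alpha,\qquad|bu|_\alpha\le CR|u|_\alpha,\qquad|(\nabla\cdot(bu),u)_{H^\alpha}|\le CR|u|_\alpha^2.
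\end{equation}
The last one holds because $u\mapsto\nabla\cdot(bu)$ is skew-adjoint in $H^\alpha$ up to an operator of order zero.

Besides the Burkholder--Davis--Gundy (BDG) inequality in Hilbert spaces, we use three classical facts. Fernique's theorem says that a centred Gaussian element $Y$ of a separable Banach space with $\E|Y|^2\le K$ satisfies $\E e^{c|Y|^2/K}\le2$, with $c$ universal. Bernstein's inequality says that if $Y_i$ are independent and centred, $|Y_i|\le K$, and $\varsigma^2=\sum\E|Y_i|^2$, then $\|\sum Y_i\|_p\le C_p(\varsigma+K)$. Finally, by H\"older's inequality, on any measure space and for $Y\ge0$,
\begin{equation}\label{holder}
\int Y\ge\Big(\int Y^2\Big)^{3/2}\Big(\int Y^4\Big)^{-1/2}.
\end{equation}

The next three lemmata are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:stab}
Let $\tau\le T$, let $b$ be $R$-admissible, let $|\bar v_t|_{-s}\le R$ on $[0,\tau]$, and let $y\in C([0,\tau];H^{-s})$. Then the linear equation
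\begin{equation}\label{lin}
u_t=y_t+\int_0^te^{(t-r)\Delta}\nabla\cdot\big(b_ru_r+(\nabla F*u_r)\bar v_r\big)\,dr
\end{equation}
has a unique solution in $C([0,\tau];H^{-s})$, and $\sup_{t\le\tau}|u_t|_{-s}\le e^{CR}\sup_{t\le\tau}|y_t|_{-s}$.
\end{lemma}

The lemma applies to the difference $u=v'-\bar v$ of two solutions of the nonlinear equation, since
\begin{equation}\label{diff}
B[v']v'-B[\bar v]\bar v=B[v']u+(\nabla F*u)\bar v.
\end{equation}

\begin{lemma}\label{lem:max}
For $k\in\Z^d$, let $M^k$ be a continuous complex local martingale with $d\la M^k,\overline{M^k}\ra_t=(\mathfrak m^k_t)^2dt$. Let $\hat y_t(k):=\int_0^te^{-|k|^2(t-r)}dM^k_r$. Then, for $p\ge2$,
\[
\Big\|\sup_{t\le T}|\hat y_t(k)|\Big\|_p\le C_p\la k\ra^{-1+2/p}\sup_{t\le T}\|\mathfrak m^k_t\|_p.
\]
Consequently, if $2s-4/p>d$ and $\|\mathfrak m^k_t\|_p\le K\la k\ra$ for all $k$ and $t$, then $y$ is continuous in $H^{-s}$ and $\|\sup_{t\le T}|y_t|_{-s}\|_p\le C_pK$.
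\end{lemma}

\begin{lemma}\label{lem:particles}
If $\Lambda_m<\infty$, the systems \eqref{X}--\eqref{A} and \eqref{X}, \eqref{Aq} have a weak solution, unique in law. If $\sum_{|z|\le m}|z|^2\lambda_z^2<\infty$, the solution is strong and pathwise unique.
\end{lemma}

\section{Well-posedness of the SPDE}\label{sec:wp}

In this section we prove Theorem \ref{thm:wp}. Integration by parts gives $|\int_0^te^{-|z|^2(t-r)}df_r|\le2\sup_{r\le t}|f_r|$ for continuous $f$ with $f_0=0$. Hence
\begin{equation}\label{Z}
\sup_{t\le T}|Z^m_t|_{-s}^2\le C\sum_{z}\la z\ra^{-2s}\sup_{t\le T}|w^z_t|^2,
\end{equation}
and the right hand side has finite mean. So $Z^m$ is continuous in $H^{-s}$. By Fernique's theorem, $\sup_t|Z^m_t|_{-s}$ has Gaussian tails, uniformly in $m$. In the same way, $\|\sup_t|Z^m_t-Z^\infty_t|_{-s}\|_p\le C_pm^{d/2-s}$.

The main point is the following estimate, whose proof is given at the end of the section.

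\begin{lemma}\label{lem:entropy}
Let $b$ be a random vector field whose paths are $R$-admissible, and let $u$ solve
\begin{equation}\label{linSPDE}
u_t=e^{t\Delta}v_0+Z^m_t+\int_0^te^{(t-r)\Delta}\nabla\cdot(b_ru_r)\,dr.
\end{equation}
There are $c_1,C_1>0$, independent of $b$, $R$, $m$ and $t\le T$, such that
\[
\E\exp\Big(c_1|u_t|_{-s}^2-C_1\int_0^t|b_r|_{d+2}^2\,dr\Big)\le C_1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
By \eqref{std} and the contraction principle, \eqref{mild} has a unique adapted solution up to the time at which its $H^{-s}$ norm blows up. Let $R\ge1+4|v_0|_{-s}$ and $\tau_R:=\inf\{t\le T:|v^m_t|_{-s}\ge R\}$, with $\inf\emptyset=\infty$. Set
\[
b_t:=\one_{\{t<\tau_R\}}B[v^m_t],\qquad\varphi_t:=\one_{\{t<\tau_R\}}|v^m_t|_{-s}^2.
\]
The solution $u$ of \eqref{linSPDE} equals $v^m$ before $\tau_R$, and $|b_t|_{d+2}^2\le C(1+\varphi_t)$. By Lemma \ref{lem:entropy}, for a suitable $C_2$, the variables
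\[
K_t:=\Big(|u_t|_{-s}^2-C_2\int_0^t\varphi_r\,dr\Big)_+
\]
satisfy $\E e^{c_1K_t}\le C$. Since $\varphi_t\le K_t+C_2\int_0^t\varphi_r\,dr$, Gronwall's lemma gives $\varphi_t\le K_t+C\int_0^TK_r\,dr$. The inequalities of Jensen and H\"older then give
\begin{equation}\label{phi}
\sup_{t\le T}\E e^{c\varphi_t}\le C,\qquad\text{uniformly in $R$ and $m$.}
\end{equation}

We now pass to the supremum in time. Suppose that $\tau_R\le T$ and $\sup_t|Z^m_t|_{-s}\le R/8$. If $t<\tau_R$ and $|v^m_t|_{-s}\le R/4$, then \eqref{mild}, restarted at time $t$, gives
\[
R=|v^m_{\tau_R}|_{-s}\le R/4+R/4+CR^2\sqrt{\tau_R-t}.
\]
So $\tau_R-t\ge cR^{-2}$. This applies in particular to $t=0$. Hence $\varphi_t>R^2/16$ on a time interval of length $cR^{-2}$. By \eqref{phi} and Markov's inequality,
\[
\mP(\tau_R\le T)\le\mP\Big(\sup_t|Z^m_t|_{-s}>\frac R8\Big)+CR^2\int_0^T\mP\Big(\varphi_t>\frac{R^2}{16}\Big)dt\le Ce^{-cR^2}.
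\]
This proves global existence and the exponential moment bound.

By Lemma \ref{lem:stab} and \eqref{diff}, we have $\sup_t|v^m_t-v_t|_{-s}\le e^{CR}\sup_t|Z^m_t-Z^\infty_t|_{-s}$ with $R=1+\sup_t|v^m_t|_{-s}+\sup_t|v_t|_{-s}$. H\"older's inequality gives the second bound.

Finally, let $\alpha<1-d/2$. The first inequality of Lemma \ref{lem:max}, with $p$ large, shows that $Z^\infty\in C([0,T];H^\alpha)$. By \eqref{std}, the integral in \eqref{mild} is half a derivative smoother than $v$. So if $v_0\in H^\alpha$, finitely many iterations give $v\in C([0,T];H^\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
\emph{Step 1: a driftless flow.} On an auxiliary probability space $(\Omega',\mP')$, take independent $\R^d$-valued Brownian motions $\tilde w^z$, $z\in\Z^d$. Let $\sigma_z:=\sigma_0\la z\ra^{-d-2}$, with $\sigma_0$ chosen so that $\sum_z\sigma_z^2e_z^2\equiv2$. Let $Y_{r,t}(x)$ solve
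\[
dY_t=\sum_z\sigma_ze_z(Y_t)\,d\tilde w^z_t,\qquad Y_r=x.
\]
The coefficients are Lipschitz with values in $\ell^2$, so $Y_{r,t}(x)$ has a version which is continuous in $(r,t,x)$ \cite[Chapter 4]{Kun}.

\emph{Step 2: a deterministic inequality.} Let $b=\sum_zb^ze_z$ be deterministic and admissible, and set
\[
L:=\exp\Big(-\sum_z\int_0^t\sigma_z^{-1}b^z_r\cdot d\tilde w^z_r-\frac12\sum_z\int_0^t\sigma_z^{-2}|b^z_r|^2dr\Big).
\]
Then $\E'[L\log L]\le C\int_0^t|b_r|_{d+2}^2dr$. By the theorems of Girsanov and L\'evy, under $L\,d\mP'$ each process $Y_{r,\cdot}(x)$ is a diffusion with generator $\Delta-b\cdot\nabla$. The same density $L$ serves for all $(r,x)$.

Let $g$ be a bounded function on $[0,T]\times\T^d$, and let $u^g$ solve \eqref{linSPDE} with $Z^m_t$ replaced by $\int_0^te^{(t-r)\Delta}g_r\,dr$. By superposition of the transition probabilities,
\[
u^g_t=\E'[L\,U^g_t],\qquad U^g_t:=\int_{\T^d}\delta_{Y_{0,t}(x)}\,v_0(dx)+\int_0^t\!\int_{\T^d}\delta_{Y_{r,t}(x)}\,g_r(x)\,dx\,dr.
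\]
Recall the entropy inequality $\E'[LH]\le\E'[L\log L]+\log\E'e^H$. Together with Jensen's inequality, it gives, for any $c_1>0$,
\begin{equation}\label{pathwise}
\exp\Big(c_1|u^g_t|_{-s}^2-C\int_0^t|b_r|_{d+2}^2dr\Big)\le\E'\exp\big(c_1|U^g_t|_{-s}^2\big).
\end{equation}
The right hand side does not depend on $b$.

\emph{Step 3: the noise.} Let $g^j$ be the time derivative of the piecewise linear interpolation of $W^{m\wedge j}$ with mesh $T/j$. For deterministic $\phi$, the integral $\iint\phi\,g^j$ is centred Gaussian with variance at most $(\sup_z\lambda_z^2)\iint|\phi|^2$.

Fix $\omega'\in\Omega'$. The first term of $U^{g^j}_t$ has $H^{-s}$ norm at most $C|v_0|_{TV}$. The second is a centred Gaussian element of $H^{-s}$. Its $k$-th Fourier coefficient corresponds to $\phi(r,x)=\one_{\{r\le t\}}\chi_{-k}(Y_{r,t}(x))$, and $|\phi|\le1$. So its squared norm has mean at most $C\sum_k\la k\ra^{-2s}$. By Fernique's theorem, there is $c_1>0$ such that $\E\exp(c_1|U^{g^j}_t|_{-s}^2)\le C$, uniformly in $\omega'$, $j$, $m$ and $t$.

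Now apply \eqref{pathwise} for each $\omega\in\Omega$, with $b=b(\omega)$ and $g=g^j(\omega)$, and take expectations. This proves the lemma with $u^{g^j}$ in place of $u$. The interpolations converge uniformly to $w^z$ and are bounded by $\sup_t|w^z_t|$. Arguing as in \eqref{Z}, dominated convergence shows that $\int_0^\cdot e^{(\cdot-r)\Delta}g^j_r\,dr\to Z^m$ in $C([0,T];H^{-s})$ a.s. Hence $u^{g^j}\to u$ by Lemma \ref{lem:stab}, and Fatou's lemma concludes the proof.
\end{proof}

\section{Particles in a prescribed drift}\label{sec:drift}

In this section $b$ is any progressively measurable $R$-admissible field, and the particles satisfy
\begin{equation}\label{Xb}
dX^i_t=-b_t(X^i_t)\,dt+\sqrt2\,d\beta^i_t.
\end{equation}
The weights are still given by \eqref{A}, and $\rho_t,\nu_t$ by \eqref{nu}. We assume that $\theta\ge c_0$ and $p\ge2$. From now on,
\[
Y\lesssim Y'\qquad\text{means}\qquad Y\le e^{CR}\,Y'.
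\]
Here $C$ may depend on $p$ and on the number of derivatives involved, but not on $R$, $b$, $N$, $\e$, $m$, the time or the frequency. We set
\[
\cD_t:=\nu_t-dx,\qquad a_t:=\Big(\frac1N\sum_i|A^i_t|^2\Big)^{1/2},\qquad a'_t:=\Big(\frac1N\sum_i|A^i_t-A^i_0|^2\Big)^{1/2}.
\]

\begin{prop}\label{prop:defect}
For every $t\le T$ we can write $\cD_t=\cD^0_t+\cD^1_t+\cD^2_t$, where, for all $k\in\Z^d$,
\[
|\cD^0_t|_{L^\infty}\lesssim\e,\qquad\|\hat\cD^1_t(k)\|_p\lesssim N^{-1/2},\qquad\Big\|\Big(\sum_{|l|_\infty\le1/h}|\hat\cD^2_t(k+l)|^2\Big)^{1/2}\Big\|_p\lesssim\theta^{-1}.
\]
Moreover, $\|a'_t\|_p\lesssim\sqrt{\Lambda_m}$.
\end{prop}

We compare $\zeta^N$ with the solution $\bar\zeta$ of $\pa_t\bar\zeta=\Delta\bar\zeta+\nabla\cdot(b\bar\zeta)$, $\bar\zeta_0=\zeta_0$, which has the same random drift. Set
\[
\eta:=\zeta^N-\bar\zeta,\qquad\bar\rho:=\Phi_\e*\bar\zeta,\qquad\xi:=\Phi_\e*\eta=\rho-\bar\rho.
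\]
The energy estimate given by \eqref{std} and the maximum principle show that, for every $j$ and every realisation,
\begin{equation}\label{zbar}
|\bar\zeta_t|_{C^j}+|\bar\rho_t|_{C^j}\lesssim1,\qquad\bar\zeta_t\gtrsim1,\qquad\bar\rho_t\gtrsim1.
\end{equation}

We test $\eta$ against oscillating bumps. For $\ell\in(0,1]$, a function $f$ and a random measure $u$, let
\[
\cN_\ell(f):=\sum_{j=0}^{2d+2}\ell^j|\nabla^jf|_{L^1},\qquad[u]_{\ell,p}:=\sup\big\{\|\la u,\chi_kf\ra\|_p:\ k\in\Z^d,\ \cN_\ell(f)\le1\big\},
\]
where the supremum is over deterministic $f$. If $\cN_\ell(f)\le1$, then $|\hat f(l)|\le C\la\ell l\ra^{-2d-2}$, and so $|f|_{L^\infty}\le C\ell^{-d}$. For a deterministic kernel $K$ and a random smooth function $g$,
\begin{equation}\label{rules}
[K*u]_{\ell,p}\le|K|_{L^1}[u]_{\ell,p},\qquad[gu]_{\ell,p}\le\Big(\sum_l\|\hat g(l)\|_\infty\Big)[u]_{\ell,p}.
\end{equation}
The first bound follows from the identity $K*(\chi_kf)=\chi_k\big((\chi_{-k}K)*f\big)$. The second follows by expanding $g$ in a Fourier series.

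We need two lemmata, which are proved at the end of the section.

\begin{lemma}\label{lem:eta}
If $\ell\in(0,1]$ and $N\ell^d\ge c_0$, then $\sup_{t\le T}[\eta_t]_{\ell,p}\lesssim(N\ell^d)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:cover}
For every configuration of the particles and every smooth $g$, $\int|g|\,d\nu_t\le C\cN_h(g)$.
\end{lemma}

Lemma \ref{lem:eta} with $\ell=h$, together with Assumption \ref{ass}(b), gives
\begin{equation}\label{xi}
\|\nabla^j\xi_t(x)\|_p\lesssim h^{-j}\theta^{-1/2}\qquad\text{for all $x$ and $j$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
We omit the time. From the identity
\begin{equation}\label{expansion}
\frac1\rho=\frac1{\bar\rho}-\frac\xi{\bar\rho^2}+\frac{\xi^2}{\bar\rho^2\rho}
\end{equation}
we obtain $\cD=\cD^0+\cD^1+\cD^2$ with
\[
\cD^0:=\frac{\bar\zeta}{\bar\rho}-1,\qquad\cD^1:=\frac\eta{\bar\rho}-\frac{\bar\zeta\,\xi}{\bar\rho^2},\qquad\cD^2:=\frac{\xi^2\nu-\xi\eta}{\bar\rho^2}.
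\]
The bound on $\cD^0$ follows from \eqref{zbar} and Taylor's formula, since $\Phi_\e$ is even and has second moment at most $C\e$. By \eqref{zbar}, \eqref{rules} and Lemma \ref{lem:eta} with $\ell=1$, we have $[\cD^1]_{1,p}\lesssim N^{-1/2}$. Taking $f$ constant gives the bound on $\hat\cD^1(k)$.

For $\cD^2$, Parseval's identity gives
\[
\sum_{|l|_\infty\le1/h}|\hat\cD^2(k+l)|^2\le C\int_{\T^d}|\la\cD^2,\chi_{-k}G_\e(x-\cdot)\ra|^2dx.
\]
So it is enough to show that, for each $x$, with $\phi:=\bar\rho^{-2}G_\e(x-\cdot)$,
\begin{equation}\label{two}
\|\la\nu,\xi^2\phi\ra\|_p\lesssim\theta^{-1}\qquad\text{and}\qquad\|\la\eta,\chi_{-k}\xi\phi\ra\|_p\lesssim\theta^{-1}.
\end{equation}
Note that $|\nabla^j\phi(y)|\lesssim h^{-j}G_{2\e}(x-y)$. By Leibniz's rule and \eqref{xi}, $\|\cN_h(\xi^2\phi)\|_p\lesssim\theta^{-1}$. Lemma \ref{lem:cover} then gives the first bound in \eqref{two}.

For the second, write $\xi\phi=K*\psi$, where
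\[
\psi:=(1-\e\Delta)^{d+2}(\xi\phi),\qquad K:=\frac1{(d+1)!}\int_0^\infty r^{d+1}e^{-r}G_{\e r}\,dr.
\]
Since $h^j|\nabla^jG_{\e r}|_{L^1}\le Cr^{-j/2}$, we have $\cN_h(K)\le C$. By Leibniz's rule and \eqref{xi}, $\int\|\psi(y)\|_{2p}\,dy\lesssim\theta^{-1/2}$. Lemma \ref{lem:eta} now gives
\[
\|\la\eta,\chi_{-k}\xi\phi\ra\|_p\le\int\|\psi(y)\|_{2p}\,\|\la\eta,\chi_{-k}K(\cdot-y)\ra\|_{2p}\,dy\lesssim\theta^{-1}.
\]

It remains to bound $a'$. At the position of a particle we have $1/\rho\le\theta/c_0$. Also, either $\rho\ge\bar\rho/2$ or $|\xi|\ge\bar\rho/2$. Hence $1/\rho\lesssim1+\theta\xi^2$ at every particle, and Lemma \ref{lem:cover} gives
\[
\frac1N\sum_i\rho(X^i)^{-2}=\int\rho^{-1}d\nu\lesssim\cN_h(1+\theta\xi^2).
\]
By \eqref{xi}, the right hand side has $L^p(\Omega)$ norm $\lesssim1$. Since $\sum_{|z|\le m}\lambda_z^2e_z^2\le C\Lambda_m$, the BDG inequality for the $\R^N$-valued martingale $N^{-1/2}(A_t-A_0)$ gives $\|a'_t\|_p\lesssim\sqrt{\Lambda_m}$.
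\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eta}]
Let $\vartheta:=N\ell^d$ and $S:=\sup_t[\eta_t]_{\ell,p}$. This is finite, because the test functions are bounded by $C\ell^{-d}$. By It\^o's formula,
\begin{equation}\label{etaeq}
\eta_t=y_t+\int_0^te^{r\Delta}\nabla\cdot(b\eta)_{t-r}\,dr,
\end{equation}
where
\begin{equation}\label{ydef}
\la y_t,g\ra=\la\eta_0,e^{t\Delta}g\ra+\frac{\sqrt2}N\sum_i\int_0^t(\nabla e^{(t-r)\Delta}g)(X^i_r)\cdot d\beta^i_r.
\end{equation}

\emph{Step 1: the $H^{-s}$ norm.} Bernstein's inequality gives $\|\hat\eta_0(k)\|_p\le CN^{-1/2}$. Lemma \ref{lem:max} applies to the stochastic integral, with $\mathfrak m^k=\sqrt{2/N}\,|k|$. Hence $\|\sup_t|y_t|_{-s}\|_p\le CN^{-1/2}$ for large $p$, and so for all $p$. By Lemma \ref{lem:stab}, $\|\sup_t|\eta_t|_{-s}\|_p\lesssim N^{-1/2}$.

\emph{Step 2: the drift.} Split the integral in \eqref{etaeq} at $r_0\in(0,1)$. By \eqref{rules} and the bound $|\nabla G_r|_{L^1}\le Cr^{-1/2}$, the part $r\le r_0$ contributes at most $CR\sqrt{r_0}\,S$ to $[\eta_t]_{\ell,p}$. By \eqref{std}, the part $r\ge r_0$ is a function bounded by $CRr_0^{-C}\sup_t|\eta_t|_{-s}$, and the test functions have $L^1$ norm at most one. Taking $r_0=cR^{-2}$ with $c$ small, we get
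\begin{equation}\label{S}
S\le2\sup_t[y_t]_{\ell,p}+e^{CR}N^{-1/2}.
\end{equation}

\emph{Step 3: the term $y$.} Let $g=\chi_kf$ with $\cN_\ell(f)\le1$. Then $|g|_{L^\infty}+|g|_{L^2}^2\le C\ell^{-d}$, and the same holds for $e^{t\Delta}g$. By Bernstein's inequality, the first term of \eqref{ydef} has $L^p$ norm at most $C(\vartheta^{-1/2}+\vartheta^{-1})\le C\vartheta^{-1/2}$.

For the second term, write $\nabla e^{r\Delta}g=\chi_kf_r$ with $f_r:=(\chi_{-k}\nabla G_r)*f$. Then $\cN_\ell(f_r)\le Cr^{-1/2}$. Moreover $\hat f_r(l)=\ii(k+l)e^{-r|k+l|^2}\hat f(l)$, so
\[
\max_{j\le d+1}\ell^j|\nabla^jf_r|_{L^\infty}\le C\sum_l\la\ell l\ra^{-d-1}|k+l|\,e^{-r|k+l|^2}.
\]
In a derivative of $|f_r|^2$ of order at most $2d+2$, every term has a factor with at most $d+1$ derivatives. Therefore
\[
\int_0^T\cN_\ell(|f_r|^2)\,dr\le C\sum_l\la\ell l\ra^{-d-1}\int_0^\infty r^{-1/2}|k+l|\,e^{-r|k+l|^2}dr\le C\ell^{-d}.
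\]
By the BDG and Minkowski inequalities, the squared $L^p$ norm of the second term of \eqref{ydef} is at most
\[
\frac CN\int_0^t\big\|\la\zeta^N_{t-r},|f_r|^2\ra\big\|_p\,dr\le\frac C\vartheta\sup_t[\zeta^N_t]_{\ell,p}\lesssim\frac{1+S}\vartheta.
\]
With \eqref{S}, this gives $S\lesssim\vartheta^{-1/2}(1+S)^{1/2}$. Since $\vartheta\ge c_0$, we get first $S\lesssim1$ and then $S\lesssim\vartheta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Divide $\T^d$ into equal cubes $Q$ of side comparable to $h$ and diameter at most $h$. On $Q$ we have $\rho_t\ge c_0h^{-d}\zeta^N_t(Q)$. Hence $\nu_t(Q)\le h^d/c_0$, however many particles $Q$ contains. The rescaled embedding $W^{d,1}\subset L^\infty$ gives $h^d\sup_Q|g|\le C\sum_{j\le d}h^j|\nabla^jg|_{L^1(Q)}$. Summing over $Q$ proves the claim.
\end{proof}

\section{The upper bound}\label{sec:upper}

We return to the system \eqref{X}--\eqref{A} and localise it. For an integer $R\ge2$, let
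\begin{equation}\label{loc}
\tau:=T\wedge\inf\{t:|v^N_t|_{-s}\ge R\},\qquad b_t:=\one_{\{t<\tau\}}B[v^N_t].
\end{equation}
The field $b$ is $R$-admissible. The system \eqref{Xb}, \eqref{A} with this drift, the same initial data and the same noises coincides with the original one on $[0,\tau]$. In this section and the next, $X^i$, $A^i$, $\cD$, $a$ and $a'$ refer to this localised system, while $v^N$ and $\cE$ refer to the original one. Define
\begin{equation}\label{M}
M_t(f):=\frac{\sqrt2}N\sum_i\int_0^tA^i_r\nabla f(X^i_r)\cdot d\beta^i_r+\sum_{|z|\le m}\lambda_z\int_0^t\la\cD_r,fe_z\ra\,dw^z_r.
\end{equation}
By \eqref{ito}, the difference $u:=v^N-v^m$ satisfies, for $t\le\tau$,
\begin{equation}\label{erreq}
\la u_t,f\ra=\la u_0,f\ra+\int_0^t\Big(\la u_r,\Delta f\ra-\big\la B[v^N_r]v^N_r-B[v^m_r]v^m_r,\nabla f\big\ra\Big)dr+M_t(f).
\end{equation}
We also set $R_*:=\sup_{t\le T}|v^m_t|_{-s}$ and $\cI:=|v^N_0-v_0|_{-s}$.

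\begin{proof}[Proof of Theorem \ref{thm:upper}]
We show that
\begin{equation}\label{Xi}
1\wedge\cE\le\Xi\,\big(\delta+N^{-1/2}a_0+\cI\big),\qquad\text{where $\|\Xi\|_p\le C_p$ for every $p<\infty$.}
\end{equation}
If $\theta<c_0$, then $\delta>1$ and we can take $\Xi=1$. So let $\theta\ge c_0$.

\emph{Step 1: summation over the frequencies.} Tile $\Z^d$ by translates $\mathcal Q$ of the box $\{|l|_\infty\le1/h\}$, and let
\[
\Sigma:=\sum_{\mathcal Q}\ \max_{z\in\mathcal Q}\big(\lambda_z^2\one_{\{|z|\le m\}}\big).
\]
We claim that $\Sigma\le C(1+h^d\Lambda_m)$. For trace class noise, $\Sigma\le\Lambda_\infty$. In the monotone case, each level set $\{z:|z|\le m,\ \lambda_z^2>r\}$ consists of the lattice points of a ball. If it has $n$ points, it meets at most $C(1+h^dn)$ boxes. Integrating over $r\in(0,\sup\lambda_z^2)$ proves the claim.

Next, $|\la\cD,\chi_{-k}e_z\ra|\le C(|\hat\cD(k+z)|+|\hat\cD(k-z)|)$. We apply Proposition \ref{prop:defect}. For $\cD^0$ we use Parseval's identity, for $\cD^1$ we sum over $z$, and for $\cD^2$ we sum over the boxes. This gives
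\begin{equation}\label{freq}
\Big\|\sum_{|z|\le m}\lambda_z^2|\la\cD_t,\chi_{-k}e_z\ra|^2\Big\|_p\lesssim\e^2+\frac{\Lambda_m}N+\frac\Sigma{\theta^2}\lesssim\delta^2,
\end{equation}
because $h^d\Lambda_m/\theta^2=\Lambda_m/(N\theta)$.

\emph{Step 2: the stochastic convolution.} The quadratic variation of $M(\chi_{-k})$ has density
\[
(\mathfrak m^k_t)^2=\frac{2|k|^2}N\,a_t^2+\sum_{|z|\le m}\lambda_z^2|\la\cD_t,\chi_{-k}e_z\ra|^2.
\]
The variable $\delta_0:=\delta+N^{-1/2}a_0$ is known at time $0$, and $a_t\le a_0+a'_t$. By Proposition \ref{prop:defect} and \eqref{freq}, $\|\mathfrak m^k_t/\delta_0\|_p\lesssim\la k\ra$. Define $y$ by $\hat y_t(k):=\int_0^te^{-|k|^2(t-r)}dM_r(\chi_{-k})$. Lemma \ref{lem:max}, applied to the martingales $M(\chi_{-k})/\delta_0$, shows that
\[
Y_R:=\delta_0^{-1}\sup_{t\le T}|y_t|_{-s}\qquad\text{satisfies}\qquad\|Y_R\|_p\le e^{C_pR}.
\]

\emph{Step 3: removing the localisation.} Consider the event $\Omega_R:=\{R-2\le R_*<R-1\}$. By \eqref{erreq} and \eqref{diff}, on $[0,\tau]$ the process $u$ solves \eqref{lin} with $\bar v=v^m$ and forcing $e^{t\Delta}u_0+y_t$. By Lemma \ref{lem:stab},
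\[
\sup_{t\le\tau}|u_t|_{-s}\le e^{CR}(\cI+\delta_0Y_R)\qquad\text{on }\Omega_R.
\]
If $\tau=T$, the left hand side is $\cE$. If $\tau<T$, it is at least $1$. So the inequality in \eqref{Xi} holds with $\Xi:=\sum_{R\ge2}\one_{\Omega_R}e^{CR}(1+Y_R)$. By Theorem \ref{thm:wp},
\[
\|\Xi\|_p\le\sum_{R\ge2}\mP(R_*\ge R-2)^{1/(2p)}e^{C_pR}\le C_p.
\]

\emph{Step 4: conclusion.} The variable $N(v^N_0-v_0)$ is a sum of i.i.d.\ centred, square integrable elements of $H^{-s}$. So $\|\cI\|_2\le CN^{-1/2}$. Also $\|a_0\|_2\le C$. The Cauchy--Schwarz inequality in \eqref{Xi} gives $\E[1\wedge\cE]\le C\delta$.

For the almost sure statement, fix $\gamma>0$. By the Borel--Cantelli lemma, $\Xi\le N^{\gamma/3}$ for large $N$. By the law of large numbers, $a_0$ stays bounded. Doob's inequality on the blocks $2^j\le N<2^{j+1}$ and the Borel--Cantelli lemma give $\cI\le N^{-1/2+\gamma/3}$ for large $N$. Since $\delta\ge N^{-1/2}$, the claim follows from \eqref{Xi}.
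\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
For $j\le q$, the kernel $G_{j\e}$ satisfies Assumption \ref{ass}(b), with constants depending on $q$. The coefficients in \eqref{Aq} sum to one. So the new $\cD$ and the new $A-A_0$ are linear combinations of those associated with the kernels $G_{j\e}$. The bounds on $\cD^1$, $\cD^2$ and $a'$ in Proposition \ref{prop:defect} therefore persist. The remaining term is
\[
\cD^0=-\sum_{j=0}^q(-1)^j\binom qj\,g(j\e),\qquad g(r):=\frac{\bar\zeta}{e^{r\Delta}\bar\zeta}.
\]
This is a finite difference of order $q$. By \eqref{zbar}, $|\pa_r^qg|\lesssim1$, so $|\cD^0|_{L^\infty}\lesssim\e^q$. The rest of the proof of Theorem \ref{thm:upper} is unchanged.
\end{proof}

\begin{note}\label{note:ext}
Assumption \ref{ass}(c) was used only to bound $\Sigma$. For any bounded $\{\lambda_z\}$, we have $\Sigma\le C(1+h^dm^d)$, so Theorem \ref{thm:upper} holds with $1+m^d$ in place of $\Lambda_m$.

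The truncation at $1$ can often be removed. If $A^1_0$ has moments of all orders, then \eqref{Xi} gives $\|1\wedge\cE\|_p\le C_p\delta$ for all $p$. We also have the crude bound $\|\cE\|_p\le C_p(1+\theta\sqrt{\Lambda_m})$. If $\delta\le N^{-\gamma}$ for some $\gamma>0$, these two bounds and H\"older's inequality give $\|\cE\|_p\le C_{p,\gamma}\,\delta$.
\end{note}

\section{The lower bound}\label{sec:lower}

In this section the hypotheses of Theorem \ref{thm:lower} are in force. We consider the deficit of mass
\[
\Gamma_t:=(2\pi)^d-\nu_t(\T^d)=-\hat\cD_t(0).
\]
We first deduce the theorem from the following proposition, and then prove the proposition.

\begin{prop}\label{prop:gap}
Let $\theta\ge c_0$, and let $t_0:=c/R$ with $c>0$ small enough. In the setting of Section \ref{sec:drift}, we have $\Gamma_t\ge0$ for all $t$, and
\[
\E\Gamma_t\gtrsim\e+\theta^{-1},\qquad\E a_t\gtrsim\sqrt{\Lambda_m}\qquad\text{for }t\in[t_0/2,t_0].
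\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use the localisation \eqref{loc}, with $R$ to be chosen. We may assume $t_0\le T\wedge1$. Let
\[
J:=\int_{t_0/2}^{t_0}\big(\Gamma_t+N^{-1/2}a_t\big)\,dt,\qquad\bar\delta:=1\wedge\delta.
\]
If $\theta\ge c_0$, then $\E J\gtrsim\delta$ by Proposition \ref{prop:gap}, and $\|J\|_2\lesssim\delta$ by Proposition \ref{prop:defect}. The Paley--Zygmund inequality gives a constant $C_*$, independent of $R$, such that
\begin{equation}\label{PZ}
\mP\big(J\ge e^{-C_*R}\bar\delta\big)\ge e^{-C_*R}.
\end{equation}
If $\theta<c_0$, then $\nu_t(\T^d)\le\theta/c_0\le1$. So $\Gamma_t\ge1$, and \eqref{PZ} holds as well.

Let $\mathbf M$ be the vector of the four martingales \eqref{M} with $f=\sin x_1$, $\cos x_1$, $e_{z_0}$ and $e_{-z_0}$. Since $e_{z_0}^2+e_{-z_0}^2$ is constant, its quadratic variation satisfies
\[
\la\mathbf M\ra_T\ge\int_0^T\Big(\frac2Na_t^2+\lambda_{z_0}^2\la\cD_t,e_{z_0}^2\ra^2+\lambda_{-z_0}^2\la\cD_t,e_{-z_0}^2\ra^2\Big)dt\ge c\int_0^T\Big(\frac{a_t^2}N+\Gamma_t^2\Big)dt\ge cJ^2.
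\]
Let $\delta'\in(0,1)$. On the event $\{R_*\le R-1,\ \cE\le\delta'\}$ we have $\tau=T$. On this event, \eqref{erreq} and \eqref{diff} give $\sup_t|\mathbf M_t|\le CR\delta'$. Stopping $\mathbf M$ when it exceeds this level and using Markov's inequality, we find
\[
\mP\Big(\sup_t|\mathbf M_t|\le CR\delta',\ J\ge e^{-C_*R}\bar\delta\Big)\le CR^2e^{2C_*R}(\delta'/\bar\delta)^2.
\]
With \eqref{PZ} and Theorem \ref{thm:wp}, this gives
\[
e^{-C_*R}\le Ce^{-cR^2}+\mP(\cE>\delta')+CR^2e^{2C_*R}(\delta'/\bar\delta)^2.
\]
Fix $R$ so large that the first term on the right is at most $\frac13e^{-C_*R}$. Then take $\delta'=c'\bar\delta$, with $c'$ so small that the last term is also at most $\frac13e^{-C_*R}$. We obtain $\mP(\cE>c'\bar\delta)\ge\frac13e^{-C_*R}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
\emph{Step 1: the weights.} In both cases of Assumption \ref{ass}(c), we have $\sum_{|z|\le m}\lambda_z^2e_z^2\ge c\Lambda_m$. For trace class noise this follows by keeping only $z=\pm z_0$. In the monotone case it follows from $\lambda_z=\lambda_{-z}$. By Lemma \ref{lem:cover}, \eqref{zbar} and \eqref{xi},
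\[
\E\int\rho_r\,d\zeta^N_r=\E\int\rho_r^2\,d\nu_r\le C\,\E\,\cN_h(\rho_r^2)\lesssim1.
\]
By It\^o's isometry and Jensen's inequality,
\[
\E(a'_t)^2\ge c\Lambda_m\int_0^t\E\int\rho_r^{-2}\,d\zeta^N_r\,dr\gtrsim t\Lambda_m.
\]
Since $\|a'_t\|_4\lesssim\sqrt{\Lambda_m}$, inequality \eqref{holder} gives $\E a'_t\gtrsim\sqrt{\Lambda_m}$ for $t\ge t_0/2$. Finally, $a$ is a submartingale, so $\E a'_t\le\E a_t+\E a_0\le2\E a_t$.

\emph{Step 2: reduction to Gaussian kernels.} For $\mathbf u\in(0,\infty)^d$, let $G_{\mathbf u}(x)$ be the product over $j$ of the one-dimensional heat kernels $G_{u_j}(x_j)$. We claim that
\begin{equation}\label{mix}
\Phi_\e=\int G_{\mathbf u}\,\mathfrak h_\e(d\mathbf u),\qquad\text{where $\mathfrak h_\e$ is a probability measure and }\mathfrak h_\e\big([c\e,\e/c]^d\big)\ge c.
\end{equation}
For the heat kernel this is trivial. For \eqref{vM} it is enough to consider $d=1$. Hartman and Watson \cite{HW} proved that there is a probability measure $\mathfrak h_\e$ on $(0,\infty)$ such that
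\[
\hat\Phi_\e(k)=\frac{I_k(\e^{-1})}{I_0(\e^{-1})}=\int e^{-k^2u}\,\mathfrak h_\e(du)\qquad\text{for all integers }k\ge0.
\]
We have $\hat\Phi_\e(k)\ge c$ for some integer $k\asymp1/h$. For small $\e$ this follows from $\hat\Phi_\e(k)\ge1-Ck^2\e$, and otherwise one can take $k=1$. So $\mathfrak h_\e((0,K\e])\ge c/2$ for large $K$. On the other hand, $\mathfrak h_\e((0,k^{-2}])\le e\,\hat\Phi_\e(k)\le C/(hk)$ for all $k\ge1$. This proves \eqref{mix}.

By convexity of $r\mapsto1/r$,
\[
\Gamma_t\ge\int\Gamma^{\mathbf u}\,\mathfrak h_\e(d\mathbf u),\qquad\Gamma^{\mathbf u}:=(2\pi)^d-\int\frac{d\zeta^N_t}{G_{\mathbf u}*\zeta^N_t}.
\]
Let $\Psi:=G_{\mathbf u/2}$, $\sigma:=\Psi*\zeta^N_t$ and $\varrho:=\Psi*\sigma=G_{\mathbf u}*\zeta^N_t$. Expanding the square shows that
\begin{equation}\label{squares}
\Gamma^{\mathbf u}=\iint\Psi(x-y)\,\sigma(y)\Big(\frac1{\varrho(x)}-\frac1{\sigma(y)}\Big)^2dy\,\zeta^N_t(dx)\ge0.
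\end{equation}
So $\Gamma_t\ge0$, and it remains to prove that $\E\Gamma^{\mathbf u}\gtrsim\e+\theta^{-1}$ for $\mathbf u\in[c\e,\e/c]^d$. Fix such a $\mathbf u$. Then $\cN_h(G_{\mathbf u})\le C$, so Lemma \ref{lem:eta} and \eqref{zbar} give
\begin{equation}\label{L2}
\E|G_{\mathbf u}*\zeta^N_r|_{L^2}^2\lesssim1\qquad\text{for all }r\le T.
\end{equation}

\emph{Step 3: the deficit controls the increments of $\sigma$.} Choose $k_0\ne0$ with $\hat\zeta_0(k_0)\ne0$. Let $\mathbf h:=hk_0/|k_0|^2$ and $\sigma'(y):=\sigma(y+\mathbf h)$. Let $\Psi_+$ and $\Psi_-$ be the maximum and the minimum of $\Psi$ and $\Psi(\cdot-\mathbf h)$, and set $\mu(y):=\int\Psi_-(x-y)\,\zeta^N_t(dx)$. We add \eqref{squares} to its translate by $\mathbf h$ in the variable $y$. For every real $r$,
\[
\sigma\Big(r-\frac1\sigma\Big)^2+\sigma'\Big(r-\frac1{\sigma'}\Big)^2\ge\frac{(\sigma-\sigma')^2}{\sigma\sigma'(\sigma+\sigma')}.
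\]
Therefore
\[
2\Gamma^{\mathbf u}\ge\int\mu\,\frac{(\sigma-\sigma')^2}{\sigma\sigma'(\sigma+\sigma')}\,dy.
\]
The Gaussian bounds for the periodic heat kernel read
\[
G_{\mathbf u}(x)\asymp h^{-d}\exp\Big(-\sum_j\frac{|x_j|^2}{4u_j}\Big),\qquad\Psi_\pm(x)=h^{-d}\exp\Big(-\sum_j\frac{|x_j|^2}{2u_j}+O\Big(1+\frac{|x|}h\Big)\Big).
\]
They imply $\Psi_+\le CG_{\mathbf u}$ and $\Psi_+^2\le C\Psi_-G_{\mathbf u}$. Hence $\sigma\vee\sigma'\le C\varrho$ and, by the Cauchy--Schwarz inequality, $(\sigma\vee\sigma')^2\le C\mu\varrho$. It follows that $\Gamma^{\mathbf u}\ge c\int(\sigma-\sigma')^2\varrho^{-2}dy$. By the Cauchy--Schwarz inequality and \eqref{L2},
\begin{equation}\label{gapL1}
\E\Gamma^{\mathbf u}\gtrsim\big(\E|\sigma-\sigma'|_{L^1}\big)^2.
\end{equation}

\emph{Step 4: the bias.} By It\^o's formula, $|\E\hat\zeta^N_t(k_0)-\hat\zeta_0(k_0)|\le CRt$. We choose $t_0=c/R$ so that this is at most $|\hat\zeta_0(k_0)|/2$ for $t\le t_0$. Looking at the Fourier coefficient of $\sigma-\sigma'$ at $k_0$, we get
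\begin{equation}\label{low}
\E|\sigma-\sigma'|_{L^1}\ge|1-e^{\ii h}|\,\hat\Psi(k_0)\,\E|\hat\zeta^N_t(k_0)|\ge ch.
\end{equation}

\emph{Step 5: the fluctuations.} We have $\sigma-\sigma'=\psi*\zeta^N_t$ with $\psi:=\Psi-\Psi(\cdot+\mathbf h)$. We remove the drift over a time $\e$. Let $t':=(t-\e)_+$, and set
\[
Y^i:=X^i_{t'}+\sqrt2\,(\beta^i_t-\beta^i_{t'}),\qquad U(y):=\frac1N\sum_i\psi(y-Y^i).
\]
Since $|Y^i-X^i_t|\le CR\e$ and $|\nabla\psi|_{L^1}\le C/h$,
\begin{equation}\label{freeze}
|\sigma-\sigma'-U|_{L^1}\le CRh.
\end{equation}
Moreover, $|\psi|\le Ch^{-d}$, $|\nabla\psi|\le Ch^{-d-1}$, and
\[
\psi(0)=-\psi(-\mathbf h)=(2\pi)^{-d}\sum_k\hat\Psi(k)\big(1-\cos(k\cdot\mathbf h)\big)\ge ch^{-d}.
\]
So $\psi\ge ch^{-d}$ on one ball of radius $ch$, and $\psi\le-ch^{-d}$ on another, both within distance $2h$ of the origin. It follows that if a random point $Y$ has density at least $\mathfrak d$ within distance $2h$ of $y$, then $\operatorname{Var}\psi(y-Y)\ge c\,\mathfrak d\,h^{-d}$.

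The summands of $U(y)$ are bounded by $C/\theta$. When they are independent, and $U(y)$ has variance $\varsigma^2\ge c/\theta^2$, its centred fourth moment is at most $3\varsigma^4+C\varsigma^2/\theta^2\le C\varsigma^4$. Then \eqref{holder} gives
\begin{equation}\label{anti}
\E|U(y)|\ge\tfrac12\,\E|U(y)-\E U(y)|\ge c\,\varsigma.
\end{equation}

If $t<\e$, the $Y^i$ are i.i.d.\ with density at least $\min\zeta_0$. So $\varsigma^2\ge c/\theta$, and $\E|U|_{L^1}\ge c\,\theta^{-1/2}$.

If $t\ge\e$, we condition on the past $\cF_{t'}$. The $Y^i$ are then independent, with densities $G_\e(\cdot-X^i_{t'})$. Let $n(y)$ be the number of $i$ with $|X^i_{t'}-y|\le h$. The conditional variance of $U(y)$ is at least $c\,n(y)/\theta^2$. Since $n(y)$ is an integer, \eqref{anti} gives
\[
\E\big[|U(y)|\,\big|\,\cF_{t'}\big]\ge c\,\theta^{-1}\sqrt{n(y)}.
\]
Now $\int n\,dy\ge c\,\theta$. Also $n\le C\theta\,G_{\mathbf u}*\zeta^N_{t'}$, so $\E\int n^2dy\lesssim\theta^2$ by \eqref{L2}. By \eqref{holder}, $\E\int\sqrt n\,dy\gtrsim\theta^{1/2}$. Thus $\E|U|_{L^1}\gtrsim\theta^{-1/2}$ in this case too.

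By \eqref{freeze}, $\E|\sigma-\sigma'|_{L^1}\ge e^{-CR}\theta^{-1/2}-CRh$. Together with \eqref{low}, this gives $\E|\sigma-\sigma'|_{L^1}\gtrsim h+\theta^{-1/2}$. Inequality \eqref{gapL1} concludes the proof.
\end{proof}

\appendix
\section{Proofs from Section \ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Existence and uniqueness follow from \eqref{std} by Picard iteration. Let $\tilde u:=u-y$ and $\bar y:=\sup_{t\le\tau}|y_t|_{-s}$. Then $\tilde u_0=0$ and
\[
\pa_t\tilde u=\Delta\tilde u+\nabla\cdot(b\tilde u)+\nabla\cdot\big(by+(\nabla F*u)\bar v\big).
\]
Since $\tilde u$ is bounded in $H^{-s}$ and $\pa_t\tilde u$ is bounded in $H^{-s-2}$, the energy identity holds in $H^{-s-1}$. As $F$ is smooth, $|(\nabla F*u)\bar v|_{-s}\le CR|u|_{-s-1}$. With \eqref{std}, we obtain
\[
\frac d{dt}|\tilde u|_{-s-1}^2\le CR\big(|\tilde u|_{-s-1}^2+\bar y^2\big).
\]
Hence $\sup_t|u_t|_{-s-1}\le e^{CR}\bar y$. For $\alpha\le-s$, equation \eqref{lin} and \eqref{std} give $\sup_t|\tilde u_t|_{\alpha+1/2}\le CR\sup_t|u_t|_\alpha$. We apply this with $\alpha=-s-1$ and then with $\alpha=-s-\frac12$.
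\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Divide $[0,T]$ into $n=\lceil T\la k\ra^2\rceil$ equal intervals $I_j=[t_j,t_{j+1}]$, and let $O_j:=\sup_{t\in I_j}|M^k_t-M^k_{t_j}|$. Integrating by parts on each interval and summing a geometric series, we get $\sup_t|\hat y_t(k)|\le C\max_jO_j$. By the BDG and Minkowski inequalities, $\|O_j\|_p\le C_p\la k\ra^{-1}\sup_t\|\mathfrak m^k_t\|_p$. The first claim follows from $\|\max_jO_j\|_p\le n^{1/p}\max_j\|O_j\|_p$.

Under the additional hypotheses, Minkowski's inequality gives
\[
\Big\|\sum_k\la k\ra^{-2s}\sup_t|\hat y_t(k)|^2\Big\|_{p/2}\le C_pK^2\sum_k\la k\ra^{-2s+4/p}<\infty.
\]
So the Fourier series of $y$ converges in $H^{-s}$ uniformly in time, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:particles}]
Let $X^i_t:=X^i_0+\sqrt2\,\tilde\beta^i_t$, with independent Brownian motions $\tilde\beta^i$. Define the weights by the stochastic integrals \eqref{A} or \eqref{Aq}. The denominators are at least $c/\theta$. So $A^i-A^i_0$ is a martingale whose quadratic variation has a bounded density, and its supremum has Gaussian tails. Since $|B[v^N_t]|\le C(1+\max_i|A^i_t|)$, Novikov's criterion holds on short time intervals, conditionally on the initial data.

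Girsanov's theorem then produces the drift in \eqref{X}, and it leaves the joint law of $W$ and the initial data unchanged. The same change of measure, run backwards, gives uniqueness in law. If $\sum_{|z|\le m}|z|^2\lambda_z^2<\infty$, the coefficients are locally Lipschitz and of linear growth, which gives the last claim.
\end{proof}

\end{document}
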